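\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ex}{Ex}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\cl}{cl}

\newcommand{\del}{\backslash}
\newcommand{\nfd}{(F_{7}^{-})^{*}}
\newcommand{\agde}{\AG(2,3)\del e}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[A short proof for superfluous excluded minors]
{A short proof of the characterization of superfluous excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A subset of a list of excluded minors is \emph{superfluous} if striking it from the list admits only finitely many new $3$-connected matroids. Hall, Mayhew, and Van Zwam determined the superfluous subsets of six classical lists. We give a shorter proof, in which their two main case analyses are replaced by a comparison of two perspectivities and by one construction using $\Delta$-$Y$ exchanges. We also restore the matroid $P_8$, which is missing from the near-regular statement in their preprint.
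\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a set $\cE$ of matroids, write $\ex(\cE)$ for the class obtained by excluding every member of $\cE$ as a minor. Hall, Mayhew, and Van Zwam \cite{HMZ13} call a subset $\cE'\subseteq\cE$ \emph{superfluous} when the number of $3$-connected matroids in $\ex(\cE-\cE')-\ex(\cE)$ is finite. (Matroids are counted up to isomorphism.) Their model is the theorem of D.~W.~Hall \cite{Hal43} that $K_5$ is the only simple $3$-connected non-planar graph with no $K_{3,3}$-minor. They found the superfluous subsets of the excluded minors for six classes of representable matroids, and our purpose is to give a simpler proof of this result. The property passes to subsets, so it is enough to list the maximal superfluous subsets.

The sets of excluded minors for the binary, regular, and ternary matroids are, respectively, $\{U_{2,4}\}$,
\[
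\mathcal{R}:=\{U_{2,4},F_7,F_7^*\},\quad\text{and}\quad
\mathcal{T}:=\{U_{2,5},U_{3,5},F_7,F_7^*\}.
\]
The first two are due to Tutte \cite{Tut58}, and the third to Bixby \cite{Bix79} and Seymour \cite{Sey79}.

\begin{theorem}\label{thm:RT}
No non-empty subset of $\{U_{2,4}\}$ is superfluous. If $\cE$ is $\mathcal{R}$ or $\mathcal{T}$, then its maximal superfluous subsets are $\{F_7\}$ and $\{F_7^*\}$, and $F_7$ is the only $3$-connected member of $\ex(\cE-\{F_7\})-\ex(\cE)$.
\end{theorem}

Geelen, Gerards, and Kapoor \cite{GGK00} proved that the excluded minors for $\GF(4)$-representability form the set
\[
\mathcal{O}:=\{U_{2,6},U_{4,6},P_6,F_7^-,\nfd,P_8,P_8^{=}\}.
\]
Geelen, Oxley, Vertigan, and Whittle sharpened this as follows.

\begin{theorem}[{\cite[Theorem 1.1]{GOVW00}}]\label{thm:GOVW}
Every $3$-connected member of $\ex(\mathcal{O}-\{P_8,P_8^{=}\})-\ex(\mathcal{O})$ is isomorphic to $P_8^{=}$ or to a minor of $S(5,6,12)$.
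\end{theorem}

Like \cite{HMZ13}, we take this earlier theorem as given. What remains to be proved for $\GF(4)$ is that nothing more can be omitted.

\begin{theorem}\label{thm:O}
The unique maximal superfluous subset of $\mathcal{O}$ is $\{P_8,P_8^{=}\}$.
\end{theorem}

The \emph{sixth-roots-of-unity} matroids are those representable over both $\GF(3)$ and $\GF(4)$. By \cite[Corollary 1.4]{GGK00}, their set of excluded minors is
\[
\mathcal{S}:=\mathcal{T}\cup\{F_7^-,\nfd,P_8\}.
\]

\begin{theorem}\label{thm:S}
The maximal superfluous subsets of $\mathcal{S}$ are $\{F_7,P_8\}$ and $\{F_7^*,P_8\}$. Every $3$-connected member of $\ex(\mathcal{S}-\{F_7,P_8\})-\ex(\mathcal{S})$ is isomorphic to $F_7$ or to a minor of $S(5,6,12)$.
\end{theorem}

The \emph{near-regular} matroids are those representable over every field with at least three elements \cite{Whi97}. By \cite{HMZ11}, their set of excluded minors is
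\[
\mathcal{N}:=\mathcal{S}\cup\{\agde,(\agde)^*,\Delta_3(\agde)\},
\]
where the last matroid results from a $\Delta$-$Y$ exchange on any triangle of $\agde$.

\begin{theorem}\label{thm:N}
The maximal superfluous subsets of $\mathcal{N}$ are
\[
\mathcal{N}':=\{F_7,P_8,\agde,(\agde)^*\}
\]
and $(\mathcal{N}'-\{F_7\})\cup\{F_7^*\}$. Let $M$ be a $3$-connected member of $\ex(\mathcal{N}-\mathcal{N}')-\ex(\mathcal{N})$. If $M$ has a $P_8$-minor, then it is isomorphic to a minor of $S(5,6,12)$. Otherwise it is isomorphic to one of $F_7$, $\agde$, $(\agde)^*$, $\AG(2,3)$, and $(\AG(2,3))^*$.
\end{theorem}

Together these statements give Theorems 1.1, 1.3, 1.6, 1.8, and 1.10 of \cite{HMZ13}, with one correction. The first assertion of Theorem 1.10 there leaves $P_8$ out of the two maximal sets, although Theorem \ref{thm:GOVW} makes $\{P_8\}$ superfluous in $\mathcal{N}$ just as it does in $\mathcal{S}$. The second assertion is correct as printed, and is the last sentence of Theorem \ref{thm:N}. Our references to \cite{HMZ13} are to the 2011 preprint; we have not compared it with the journal version.

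Most of the proof in \cite{HMZ13} goes into two tasks. The first is to analyse the coextensions of $\agde$. This is done by normalizing ternary matrices, running through their unknown entries, and exhibiting an isomorphism with an excluded minor in each case. We never identify the excluded minor. A counting argument finds two parallel lines that become independent in the coextension, and two perspectivities between these lines show that an eight-element restriction has no $\GF(8)$-representation. The same argument covers $\AG(2,3)$, and the extremal theorem of \cite{OVW98} is not needed.

The second task is to build infinite families for $P_6$, $F_7^-$, and $\Delta_3(\agde)$. From \cite{HMZ13} we borrow the idea of gluing a graphic matroid to a triangle in a single-element extension of the excluded minor. There, three extensions are given by matrices, and each of them, as well as its $\Delta$-$Y$ exchange, is tested against the other members of the list. We obtain all three families from one construction, whose proof never examines the other excluded minors. Gluing copies of $M(K_4)$ instead of a wheel also removes the need for lemmas on fans.

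One smaller ingredient is a splitter theorem for $F_7$. In \cite{HMZ13} it is deduced from the excluded minors for the matroids that are binary or ternary \cite{MOOW11}. Kapadia \cite[Lemma 2.3]{Kap14} later proved a stronger form directly. We include a short proof of his version, close in spirit to his own.

Notation and the names of matroids follow Oxley \cite{Oxl11}. Beyond the six lists and Theorem \ref{thm:GOVW}, all of which \cite{HMZ13} also assumes, we need only standard facts, stated where they are used. Section \ref{sec:splitters} deals with $F_7$ and $\agde$. Section \ref{sec:triads} gives a criterion for an excluded minor not to be superfluous, and Section \ref{sec:families} constructs matroids that meet it. The theorems above are deduced in Section \ref{sec:final}.

\section{Using the splitter theorem}\label{sec:splitters}

We need the following form of Seymour's Splitter Theorem \cite{Sey80}; see also \cite[Chapter 12]{Oxl11}.

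\begin{theorem}\label{thm:splitter}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, where $|E(N)|\geq 4$ and $N$ is neither a wheel nor a whirl. There is a chain of $3$-connected matroids from a copy of $N$ to $M$, in which each term is a single-element extension or coextension of the one before.
\end{theorem}

Let $f$ be a non-loop element of a matroid $M$. Say that $X\subseteq E(M/f)$ \emph{survives} if $r_M(X)=r_{M/f}(X)$, that is, if $f\notin\cl_M(X)$. In that case every subset of $\cl_M(X)$ survives. A circuit of $M/f$ survives exactly when it is a circuit of $M$, and a set survives exactly when all the circuits of $M/f$ inside it do. Hence $M$ is determined by $M/f$ and the surviving circuits.

\begin{theorem}[Kapadia]\label{thm:F7}
A $3$-connected member of $\ex(\{U_{2,5},F_7^*\})$ with an $F_7$-minor is isomorphic to $F_7$.
\end{theorem}

\begin{proof}
Otherwise Theorem \ref{thm:splitter} gives a $3$-connected $M$ in this class with $M\del f=F_7$ or $M/f=F_7$. In the first case at most one line of $F_7$ spans $f$, because any two lines already share a point. Then $M/f$ has rank two and at least five points, which is impossible. So $M/f=F_7$. We observe that
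\begin{itemize}
\item[$(*)$] for any distinct points $x,y$ of $F_7$, there are distinct points $a,b$ off the line $xy$ such that $\{x,y,a,b\}$ survives.
\end{itemize}
Indeed, if this failed, then $f$ and the four points off the line would form a $U_{2,5}$-restriction of $M/\{x,y\}$.

We shall find a point $w$ such that all $4$-circuits of $F_7\del w$ survive, and none of its triangles do. As $F_7^*$ is a coextension of $F_7\del w\cong M(K_4)$ whose circuits all have size four, this gives the contradiction $M\del w\cong F_7^*$.

Suppose first that no triangle survives. Then the sets given by $(*)$ are $4$-circuits. Any two $4$-circuits of $F_7$ meet in a pair that lies in no third, so at most one $4$-circuit fails to survive. Take $w$ in that circuit if it exists, and arbitrarily otherwise.

Now suppose that some triangle survives. Applying $(*)$ to two of its points gives a surviving $5$-element set $P$. This is a hyperplane of $M$, since $M$ is cosimple. Let $u,v$ be the points of $F_7$ outside $P$, and let $w$ be the third point on their line. A triangle avoiding $w$ has exactly two points in $P$, so it does not survive. Hence the surviving set $\{u,v,c,d\}$ given by $(*)$ is a $4$-circuit, and $\{c,d,w\}$ is a triangle inside $P$. Thus $w\in\cl_M(\{c,d\})$, and so $\{u,v,w\}$ survives. The other two triangles through $w$ lie in $P$, and survive too. Each $4$-circuit avoiding $w$ lies in the union of two of these three triangles, so it has rank three in $M$, as required.
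\end{proof}

We turn to the ternary affine plane. Let $A$ be $\AG(2,3)$ on the ground set $\GF(3)^2$, so that three distinct points form a triangle when their sum is zero. Then $A\del 0\cong\agde$.

\begin{lemma}\label{lem:parallel}
If $M$ is $3$-connected and $M/f\in\{A,A\del 0\}$, then $M/f$ has two disjoint triangles, neither of which survives.
\end{lemma}

\begin{proof}
Suppose not. The eight triangles of $A\del 0$ form four pairs of parallel lines, and we can choose a surviving triangle from each pair.

There are $16$ ways to choose one triangle from each pair. For each of the eight points $p\neq 0$, exactly two choices include all three triangles of $A\del 0$ through $p$. No choice does this for two different points, since those points would lie on two common triangles. This accounts for all $16$ choices. In particular, ours consists of three triangles through some point $p$, and a triangle $L$ parallel to $\{0,p,-p\}$.

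As $L$ meets the other three triangles, the plane $\cl_M(L\cup p)$ contains every point of $A$ except possibly $0$ and $-p$. If $M/f=A$, take two disjoint triangles, one through $0$ and one through $-p$. One of them survives, so the plane also contains $0$ or $-p$. Whether $M/f$ is $A$ or $A\del 0$, the plane therefore misses at most two elements of the rank-$4$ matroid $M$. This contradicts $3$-connectivity.
\end{proof}

\begin{lemma}\label{lem:perspective}
Let $M$ be ternary, with $M/f\in\{A,A\del 0\}$. Suppose that $L$ and $L'$ are disjoint triangles of $M/f$, neither of which survives. Then $M$ has an eight-element restriction of rank four that is not $\GF(8)$-representable.
\end{lemma}

\begin{proof}
Let $K:=M|(L\cup L'\cup f)$, which has rank four. The only dependent triples of $K/f$ are the complementary sets $L$ and $L'$, so $K^*\del f=(K/f)^*=K/f$. Since $L\cup f$ and $L'\cup f$ are circuits of $K$, the rank-$3$ matroid $K^*$ consists of the lines $L$ and $L'$ and a point $f$ on neither. Embed $K^*$ in $\PG(2,3)$. The fourth point of each line is their point of intersection, so projection from $f$ gives a bijection $\pi\colon L\to L'$. The sets $\{f,u,\pi(u)\}$, for $u\in L$, are triads of $K$. Taking complements, we see that
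\begin{equation}\label{eq:coplanar}
\text{any two of the three pairs $\{u,\pi(u)\}$ are coplanar in $M$.}
\end{equation}

Each point $p$ of $M/f$ outside $L\cup L'$ also gives a bijection $\pi_p\colon L\to L'$, namely the projection $u\mapsto -p-u$ from $p$. There are at least two such points, and they give different bijections. Choose $p$ with $\pi_p\neq\pi$, and suppose that $M|(L\cup L'\cup\{f,p\})$ is embedded in $\PG(3,8)$.

The sets $L$ and $L'$ span two planes through $f$, neither of which contains $p$ or a point of the other set. The three lines joining $u$ to $\pi(u)$ span the space, and are pairwise coplanar by \eqref{eq:coplanar}. Hence they pass through a common point $q$. They cross each of the two planes in three different points, so $q$ lies in neither plane.

Now project from $f$. The two planes become lines $\ell\supseteq L$ and $\ell'\supseteq L'$ of $\PG(2,8)$, while $p$ and $q$ become points on neither line. The perspectivities from $\ell$ to $\ell'$ with centres $p$ and $q$ extend $\pi_p$ and $\pi$, respectively. Both fix the point $\ell\cap\ell'$, which is not in $L$. Take this as the point at infinity of $\ell$. Then $\pi_p^{-1}\pi$ extends to a non-identity map $x\mapsto\alpha x+\beta$ of $\GF(8)$ that preserves the three-element set $L$. But the orbits of such a map have sizes $2,2,2,2$ if $\alpha=1$, and $1,7$ otherwise. This is a contradiction.
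\end{proof}

\begin{theorem}\label{thm:AG}
If $M$ is a $3$-connected member of
\[
\ex(\mathcal{N}-\{\agde,(\agde)^*\})-\ex(\mathcal{N}),
\]
then $M$ or $M^*$ is isomorphic to $\agde$ or $\AG(2,3)$.
\end{theorem}

\begin{proof}
As $M\in\ex(\mathcal{T})$, it is ternary. After dualizing if necessary, Theorem \ref{thm:splitter} gives a chain from $A\del 0$ to $M$.

Ternary representations are unique up to projective equivalence, so each rank-$3$ term is obtained from $A\del 0$ by adding points of the projective completion of $A$. Suppose that a point $q$ at infinity is added. By symmetry under $\GL(2,3)$, we may take $q$ to be the horizontal direction. The quadrangle $q$, $(1,0)$, $(0,1)$, $(1,-1)$ has the non-collinear diagonal points $(-1,0)$, $(1,1)$, $(-1,-1)$. These seven points form $F_7^-$, which is excluded. So every rank-$3$ term is $A\del 0$ or $A$.

If $r(M)>3$, then Lemmas \ref{lem:parallel} and \ref{lem:perspective} apply to the first term of rank four. They give a minor of $M$, with eight elements and rank four, that is not near-regular and hence has a minor in $\mathcal{N}$. The latter cannot be $\agde$ or its dual, since these have eight elements and ranks three and five. This contradicts the hypothesis, so $r(M)=3$.
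\end{proof}

\section{Attaching triads}\label{sec:triads}

In this section and the next, $\cC$ is the class of matroids representable over every member of some collection of fields, none of which is $\GF(2)$. The word ``superfluous'' refers to the set of excluded minors for $\cC$. The class $\cC$ is closed under minors, duality, direct sums, and parallel connections, and hence under series and parallel extensions. Its excluded minors are $3$-connected, simple, and cosimple. Call an element $x$ of a matroid $M$ \emph{critical} if both $M\del x$ and $M/x$ are in $\cC$. A minor of $M$ that is outside $\cC$ must contain every critical element.

Let $T=\{a,b,c\}$ be a triangle of a $3$-connected matroid $M$. Label $M(K_4)$ so that its triangles are $T$, $\{a,b',c'\}$, $\{a',b,c'\}$, and $\{a',b',c\}$, where $a',b',c'$ are new elements. Write $Y_T(M)$ for Brylawski's generalized parallel connection $P_T(M(K_4),M)$ \cite{Bry75}. The $\Delta$-$Y$ exchange on $T$ is $\Delta_T(M):=Y_T(M)\del T$. The following properties are standard; see \cite[Sections 11.4 and 11.5]{Oxl11}.

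\begin{lemma}\label{lem:standard}
The matroid $Y_T(M)$ has $M$ and $M(K_4)$ as restrictions, and $\{a',b',c'\}$ as a triad. Moreover:
\begin{enumerate}[\upshape(i)]
\item A set $F$ is a flat of $Y_T(M)$ if and only if it meets $M$ and $M(K_4)$ in flats $F_1$ and $F_2$. In that case $r(F)=r(F_1)+r(F_2)-r(F\cap T)$.
\item $Y_T(M)/a'$ is $M$ with $b'$ and $c'$ added in parallel to $c$ and $b$. Thus $\Delta_T(M)/a'\cong M\del a$, by an isomorphism fixing each element of $E(M)-T$.
\item If $x\in E(M)-T$, then deleting $x$ commutes with the generalized parallel connection. So does contracting $x$, provided $x\notin\cl_M(T)$.
\item Generalized parallel connection with $M(K_4)$ across a triangle preserves representability over any field.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:critical}
The matroid $Y_T(M)$ is $3$-connected. If $x\in E(M)-T$ is critical in $M$, then it is critical in $Y_T(M)$.
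\end{lemma}

\begin{proof}
Suppose $(X,Z)$ is a $k$-separation of $Y_T(M)$, with $k\leq 2$ and $|X\cap T|\geq 2$. Then $Z$ has at most one element in each of the $3$-connected restrictions $M$ and $M(K_4)$. So $X$ is spanning, and $r(Z)<k\leq|Z|\leq 2$. This is impossible, as $Y_T(M)$ is simple.

The second statement follows from Lemma \ref{lem:standard}(iii) and (iv), except for the contraction of an element $x\in\cl_M(T)$. In that case $Y_T(M)/x$ is the parallel connection, at $a$, of $M/x$ and a rank-$2$ matroid on $\{a,a',b',c'\}$. Both of these belong to $\cC$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $D$ be an excluded minor for $\cC$, and let $M$ be a $3$-connected matroid with a triangle $T=\{a,b,c\}$ such that $M\del a\cong D$. Suppose that every element outside $T$ is critical, and that every single-element deletion or contraction of $M$ is in $\cC$ or is isomorphic to $D$. Then $\{D\}$ is not superfluous.
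\end{theorem}

\begin{proof}
Let $M_0:=M$ and $M_n:=Y_T(M_{n-1})$, so that $M_n$ has $n$ interchangeable triads attached to $T$. Each $M_n$ is $3$-connected and has a $D$-minor. It suffices to show that none of them contains another excluded minor. Suppose that $R\not\cong D$ is an excluded minor for $\cC$ and a minor of $M_n$, with $n$ as small as possible. The hypotheses on $M$ give $n\geq 1$.

By Lemma \ref{lem:critical}, $R$ contains $E(M)-T$. By Lemma \ref{lem:standard}(ii), deleting or contracting an element of an attached triad leaves a copy of $M_{n-1}$, up to series and parallel extensions. So $R$ contains all the attached triads, by the choice of $n$. No element of $T$ is contracted to obtain $R$, since $R$ is simple. Hence $\Delta_T(M)$ is a restriction of $R$. Now $\Delta_T(M)/a'\cong D$ is a proper minor of $R$ outside $\cC$, a contradiction.
\end{proof}

\section{Three infinite families}\label{sec:families}

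To find a matroid satisfying Theorem \ref{thm:criterion}, we perform $\Delta$-$Y$ exchanges on two intersecting triangles of an excluded minor at once, and then dualize.

\begin{theorem}\label{thm:double}
Let $N$ and $D$ be excluded minors for $\cC$. Suppose that $N$ has a five-element cocircuit $\{a_1,b_1,a_2,b_2,z\}$, and an element $w$ outside it, such that $L_i:=\{w,a_i,b_i\}$ is a triangle with $\Delta_{L_i}(N)\cong D$, for $i=1,2$. Then neither $\{D\}$ nor $\{D^*\}$ is superfluous.
\end{theorem}

\begin{proof}
Let $G:=Y_{L_1}(Y_{L_2}(N))$. By Lemma \ref{lem:standard}(i), the order of the two operations does not matter. Denote the triad attached to $L_i$ by $\{w_i,a_i',b_i'\}$, where $w_i$ plays the role of $w'$. Put
\[
Q:=G\del(L_1\cup L_2).
\]

\begin{claim}\label{clm:minors}
$Q/w_1\cong Q/w_2\cong D$, and all other single-element deletions and contractions of $Q$ are in $\cC$.
\end{claim}

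\begin{proof}
Every element of $N$ is critical. By Lemma \ref{lem:critical}, those outside $L_1\cup L_2$ are critical in $G$, and hence in $Q$. By symmetry, only $w_1$, $a_1'$, and $b_1'$ remain to be considered. Lemma \ref{lem:standard}(ii) gives
\[
Q/w_1\cong Y_{L_2}(N)\del\{w,a_2,b_2\}\cong D
\quad\text{and}\quad
Q/a_1'\cong Y_{L_2}(N)\del\{a_1,a_2,b_2\}.
\]
As $a_1$ is critical in $Y_{L_2}(N)$, we have $Q/a_1'\in\cC$, and likewise $Q/b_1'\in\cC$. Finally, deleting any of $w_1,a_1',b_1'$ from $Q$ leaves $a_1'$ or $b_1'$ as a coloop or in a series pair. Contracting that element gives a member of $\cC$, so the deletion is itself in $\cC$.
\end{proof}

\begin{claim}\label{clm:triad}
$T:=\{w_1,w_2,z\}$ is a triad of $Q$, and $Q$ is $3$-connected.
\end{claim}

\begin{proof}
Let $H$ be the hyperplane of $N$ complementary to the given cocircuit. The set $F:=H\cup\{a_1',b_1',a_2',b_2'\}$ meets the two copies of $M(K_4)$ in the lines $\{w,a_i',b_i'\}$. By Lemma \ref{lem:standard}(i), it is a flat of $G$ with rank $r(H)+2=r(G)-1$. It is spanned by $F-w=E(Q)-T$, so $T$ is a triad of $Q$.

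As $Q/w_1$ is $3$-connected, so is $Q$, unless $w_1$ is a loop, a coloop, or in a series pair. The triad $T$ rules out the first two possibilities. If $\{w_1,x\}$ is a series pair, then $Q/x\cong Q/w_1\notin\cC$, so $x=w_2$ by Claim \ref{clm:minors}. The triad $T$ rules this out too.
\end{proof}

By the two claims, Theorem \ref{thm:criterion} applies to $Q^*$, its triangle $T$, and the excluded minor $D^*\cong Q^*\del w_1$. So $\{D^*\}$ is not superfluous, and by duality neither is $\{D\}$.
\end{proof}

\begin{corollary}\label{cor:three}
No superfluous subset of $\mathcal{O}$, $\mathcal{S}$, or $\mathcal{N}$ contains $P_6$, $F_7^-$, $\nfd$, or $\Delta_3(\agde)$.
\end{corollary}

\begin{proof}
In each row of the table below, $N$ and $D$ belong to the indicated lists, and $H$ is a hyperplane of $N$ that misses exactly five elements.
\[
\begin{array}{c|c|c|c}
\text{lists} & N & H & D\\ \hline
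\mathcal{O} & U_{2,6} & \text{a point} & P_6\\
\mathcal{O},\ \mathcal{S},\ \mathcal{N} & F_7^- & \text{a two-point line} & \nfd\\
\mathcal{N} & \agde & \text{a three-point line} & \Delta_3(\agde)
\end{array}
\]
Any $w\in H$ lies in two triangles that meet $H$, and each other, only in $w$. A $\Delta$-$Y$ exchange on any triangle of $N$ gives $D$. In the last row this is the definition of $D$, and in the other two it is well known. (It also follows by comparing ranks and sizes, since $\mathcal{O}$ is closed under $\Delta$-$Y$ exchanges \cite{AO93}.) Now apply Theorem \ref{thm:double}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:final}

We first collect the obstructions.

\begin{lemma}\label{lem:necessary}
A superfluous subset of any of the six lists is contained in
\[
\{F_7,F_7^*,P_8,P_8^{=},\agde,(\agde)^*\},
\]
and does not contain both $F_7$ and $F_7^*$.
\end{lemma}

\begin{proof}
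Each list has exactly one member of rank two, and this is the only member that is a minor of the $3$-connected matroids $U_{2,n}$, for $n\geq 6$. By this and duality, no superfluous subset contains a uniform matroid. For $n\geq 2$, the matroids $\PG(n,2)$ are $3$-connected and have an $F_7$-minor. No list has a binary member other than $F_7$ and $F_7^*$, so $\{F_7,F_7^*\}$ is never superfluous. Corollary \ref{cor:three} accounts for the remaining matroids.
\end{proof}

It remains to show that the sets named in the theorems are superfluous, and admit only the matroids stated. Each list is closed under duality and $P_8$ is self-dual, so the sets containing $F_7^*$ need no separate treatment.

\begin{proof}[Proof of Theorem {\rm\ref{thm:RT}}]
Let $\cE$ be $\mathcal{R}$ or $\mathcal{T}$. A $3$-connected member of $\ex(\cE-\{F_7\})-\ex(\cE)$ has an $F_7$-minor, and no $U_{2,5}$- or $F_7^*$-minor. By Theorem \ref{thm:F7} it is isomorphic to $F_7$. Lemma \ref{lem:necessary} gives the rest.
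\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:O}}]
Combine Theorem \ref{thm:GOVW} with Lemma \ref{lem:necessary}.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{thm:S}} and {\rm\ref{thm:N}}]
Let $M$ be a $3$-connected member of
\[
\ex(\mathcal{S}-\{F_7,P_8\})-\ex(\mathcal{S})
\quad\text{or}\quad
\ex(\mathcal{N}-\mathcal{N}')-\ex(\mathcal{N}).
\]
Then $M$ has no minor in $\{U_{2,5},U_{3,5},F_7^*,F_7^-,\nfd\}$, and hence none in $\mathcal{O}-\{P_8,P_8^{=}\}$. If $M$ has a $P_8$-minor, then $M\not\cong P_8^{=}$, so Theorem \ref{thm:GOVW} shows that $M$ is isomorphic to a minor of $S(5,6,12)$. If $M$ has an $F_7$-minor, then $M\cong F_7$ by Theorem \ref{thm:F7}. If it has neither, then $M$ belongs to the second of the two classes, and Theorem \ref{thm:AG} shows that $M$ or $M^*$ is isomorphic to $\agde$ or $\AG(2,3)$. Thus the stated sets are superfluous, and by Lemma \ref{lem:necessary} they are the only maximal ones.
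\end{proof}

We end by noting that Theorem \ref{thm:double} can be used without knowing the full list of excluded minors. For example, the second row of the table shows that $\{F_7^-\}$ is not superfluous among the excluded minors for $\GF(2^k)$, for any $k\geq 2$.

\begin{thebibliography}{99}

\bibitem{AO93}
S.~Akkari, J.~Oxley,
\newblock Some local extremal connectivity results for matroids,
\newblock Combin. Probab. Comput. 2 (1993) 367--384.

\bibitem{Bix79}
R.~E. Bixby,
\newblock On Reid's characterization of the ternary matroids,
\newblock J. Combin. Theory Ser. B 26 (1979) 174--204.

\bibitem{Bry75}
T.~Brylawski,
\newblock Modular constructions for combinatorial geometries,
\newblock Trans. Amer. Math. Soc. 203 (1975) 1--44.

\bibitem{GGK00}
J.~F. Geelen, A.~M.~H. Gerards, A.~Kapoor,
\newblock The excluded minors for $\mathrm{GF}(4)$-representable matroids,
\newblock J. Combin. Theory Ser. B 79 (2000) 247--299.

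\bibitem{GOVW00}
J.~F. Geelen, J.~G. Oxley, D.~L. Vertigan, G.~P. Whittle,
\newblock On the excluded minors for quaternary matroids,
\newblock J. Combin. Theory Ser. B 80 (2000) 57--68.

\bibitem{Hal43}
D.~W. Hall,
\newblock A note on primitive skew curves,
\newblock Bull. Amer. Math. Soc. 49 (1943) 935--936.

\bibitem{HMZ11}
R.~Hall, D.~Mayhew, S.~H.~M. van Zwam,
\newblock The excluded minors for near-regular matroids,
\newblock European J. Combin. 32 (2011) 802--830.

\bibitem{HMZ13}
R.~Hall, D.~Mayhew, S.~H.~M. van Zwam,
\newblock On the relative importance of excluded minors,
\newblock preprint (2011), arXiv:1110.6835; journal version in Adv. in Appl. Math. 50 (2013) 228--242.

\bibitem{Kap14}
R.~Kapadia,
\newblock Matroids with a modular 4-point line,
\newblock arXiv:1309.5329 (2013, revised 2014).

\bibitem{MOOW11}
D.~Mayhew, B.~Oporowski, J.~Oxley, G.~Whittle,
\newblock The excluded minors for the class of matroids that are binary or ternary,
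\newblock European J. Combin. 32 (2011) 891--930.

\bibitem{Oxl11}
J.~Oxley,
\newblock Matroid theory,
\newblock Oxford University Press, New York, second edition (2011).

\bibitem{OVW98}
J.~Oxley, D.~Vertigan, G.~Whittle,
\newblock On maximum-sized near-regular and $\sqrt[6]{1}$-matroids,
\newblock Graphs Combin. 14 (1998) 163--179.

\bibitem{Sey79}
P.~D. Seymour,
\newblock Matroid representation over $\mathrm{GF}(3)$,
\newblock J. Combin. Theory Ser. B 26 (1979) 159--173.

\bibitem{Sey80}
P.~D. Seymour,
\newblock Decomposition of regular matroids,
\newblock J. Combin. Theory Ser. B 28 (1980) 305--359.

\bibitem{Tut58}
W.~T. Tutte,
\newblock A homotopy theorem for matroids. I, II,
\newblock Trans. Amer. Math. Soc. 88 (1958) 144--174.

\bibitem{Whi97}
G.~Whittle,
\newblock On matroids representable over $\mathrm{GF}(3)$ and other fields,
\newblock Trans. Amer. Math. Soc. 349 (1997) 579--603.

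\end{thebibliography}

\end{document}
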